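\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Ore and Thompson properties of full groups]
{The Ore and Thompson properties\\ for topological full groups\\
of free minimal actions of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that for every free minimal action of a countable amenable group
on the Cantor set, the derived subgroup of the topological full group is
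the square of one of its conjugacy classes.
Moreover, every element of this simple group is a commutator, and is the product
of two values of any prescribed nontrivial word.
This applies in particular to the finitely generated simple amenable groups
of Juschenko and Monod.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

This article concerns the infinite simple groups that come from
minimal actions of amenable groups on the Cantor set.
Three questions which are classical for finite simple groups,
about commutators, conjugacy classes, and values of words,
are answered here for all such groups, provided that the action is free.

\begin{definition}
Write $[x,y]=xyx^{-1}y^{-1}$.
The \emph{commutator width\/} of a group $H$ is the least $n\le\infty$ such that
$n$ commutators suffice to express each element of $[H,H]$.
A \emph{word\/} is an element $w$ of a free group, and its \emph{values\/} in $H$ are
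its images under the homomorphisms from that free group to~$H$.
\end{definition}

Oystein Ore \cite{Ore} conjectured that a non-abelian finite simple group consists
of commutators, and this was proved by Martin Liebeck, Eamonn O'Brien, Aner Shalev,
and Pham Huu Tiep \cite{LOST}.
John Thompson conjectured that such a group is even the square of a conjugacy class.
Michael Larsen, Shalev, and Tiep \cite{LST} showed that, given a word $w\ne1$,
every element of a large enough non-abelian finite simple group is the product
of two values of~$w$.
None of this extends to infinite simple groups in general:
the commutator width can be infinite for finitely generated ones \cite{Mur},
and for finitely presented ones~\cite{CF}.

\begin{definition}
Let a group $\Gamma$ act by homeomorphisms on the Cantor set $X$.
The action is \emph{minimal\/} if all orbits are dense.
Its \emph{topological full group\/} $[[\Gamma]]$ consists of the homeomorphisms of $X$
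that agree near each point with an element of~$\Gamma$.
\end{definition}

Suppose that $\Gamma$ is countable and amenable and that the action is free and minimal.
Let $D$ be the derived subgroup of $[[\Gamma]]$.
Hiroki Matui \cite[Theorem~4.7]{Mat15} proved that $D$ is simple if the action is
\emph{almost finite}, and Eli Glasner and Chunlin Liu \cite{GL} have recently shown that
it always is.
If the action is a subshift over a finitely generated group, then $D$ is finitely generated
\cite{Mat06,Nek}.
For $\Gamma=\mathbb Z$, Kate Juschenko and Nicolas Monod \cite{JM} proved that $D$ is amenable,
which gave the first finitely generated infinite simple amenable groups.
For $\Gamma=\mathbb Z^2$, the group $D$ may contain non-abelian free subgroups~\cite{EM}.

The question of Ore takes the following form in this setting:
\begin{quote}
Is every element of $D$ a commutator?
Is the commutator width of $D$ at least finite?
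\end{quote}
For $\Gamma=\mathbb Z$, Matui \cite{Mat06} showed that every element of $D$ is the product
of two elements of derived subgroups of certain locally finite full groups,
which bounds the width by~$2$.
\'Swiatos\l aw Gal and Jakub Gismatullin \cite[Theorem~5.1]{GG} obtained the bound $3$ for
full groups acting extremely proximally, but such actions have no invariant
probability measure.
Nancy Guelman and Isabelle Liousse \cite{GuL} studied the same question for interval exchanges.
For a general amenable $\Gamma$, no finite bound seems to have been known.

\begin{maintheorem}
Let a countable amenable group\/ $\Gamma$ act freely and minimally on the Cantor set,
and let\/ $D$ be the derived subgroup of\/ $[[\Gamma]]$. Then:
\begin{enumerate}
\item
$D=CC$ for some conjugacy class\/ $C$ of\/ $D$,
\item
every element of\/ $D$ is the commutator of two elements of\/ $D$,
\item
for every word\/ $w\ne1$, every element of\/ $D$ is the product of two values
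of\/ $w$ in\/ $D$,
\item
every conjugation-invariant norm on\/ $D$, in the sense of\/ \cite{BIP}, is bounded.
\end{enumerate}
\end{maintheorem}

The proof works for every minimal principal almost finite groupoid with Cantor unit space,
and it covers the groups of rectangle exchanges (Remark~\ref{rem:rect}).
Amenability cannot be replaced with the existence of an invariant measure
(Remark~\ref{rem:free}).

The idea is the following.
An element of $D$ differs from a family of even permutations of large finite sets by
an error with small support.
This error is a product of commutators which also have small support, and their number does not
grow as the approximation improves.
A factorization of a permutation into two factors defines a finite covering of a pair of
pants, and each handle of that covering can absorb one commutator of the error.
The use of finite coverings to save commutators goes back to Marc Culler \cite{Cul}.
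The principle that many commutators with small support can be traded for a few
is found in \cite{DV,BIP}.


\section{Full groups and castles}
\label{sec:castles}

Throughout, $X$ is the Cantor set, and maps are composed from right to left.

Let $G$ be a group of homeomorphisms of $X$.
A \emph{$G$-map\/} is a homeomorphism between clopen subsets of $X$ which agrees near each point
with an element of $G$.
The group $G$ is \emph{full\/} if it contains all $G$-maps of $X$ onto $X$,
\emph{minimal\/} if its orbits are dense,
and \emph{principal\/} if the set of fixed points of each of its elements is open.
From now on, $G$ is full, minimal, and principal, and $D=[G,G]$.

The \emph{support\/} $\supp g$ is the set of points moved by $g$; it is clopen.
For a clopen set $U$, let $G_U$ be the subgroup of the elements supported in $U$.
A $G$-map between two disjoint sets determines an element of $G$ which exchanges these sets
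and fixes all other points; it shall be called a \emph{transposition}.

A \emph{tower\/} $U\times\Omega$ is a family of disjoint clopen sets, indexed by a finite set
$\Omega$, each of which is identified with a clopen set $U$ by a $G$-map.
A tower determines an embedding in $G$ of the wreath product $(G_U)^\Omega\rtimes\Sym(\Omega)$.

\begin{definition}
A \emph{castle\/} is the partition of $X$ into the orbits of some element of $G$ of finite order.
These orbits are its \emph{columns}.
A $G$-map is \emph{vertical\/} if it leaves each point of its domain in the same column.
A vertical element of $G$ is \emph{even\/} if it induces an even permutation of every column.
\end{definition}

Since $G$ is principal, a castle consists of finitely many towers $U\times\Omega$,
whose sets $\{x\}\times\Omega$ are the columns.
Given finitely many clopen sets and vertical $G$-maps, the sets $U$ can be subdivided so that
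these data look the same in all columns of each tower.
Whenever a subset or a permutation is chosen in every column, it is understood that the choice
is the same in all columns of each of the subdivided towers.
The result is then a clopen set or a vertical element of $G$.
In particular, every vertical $G$-map extends to a vertical element,
and every vertical element is a product of transpositions.

\begin{definition}
Let $S\subset G$ be finite and $\eps>0$.
A castle is an \emph{$(S,\eps)$-castle\/} if there is a clopen set $\partial$ such that
the restriction of each $s\in S$ to $X\setminus\partial$ is vertical, and
$\abs{\partial\cap F}\le\eps\abs F$ for every column $F$.
The group $G$ is \emph{almost finite\/} if $(S,\eps)$-castles exist for all $S$ and $\eps$.
A statement holds for \emph{sufficiently invariant\/} castles if it holds for all
$(S,\eps)$-castles, for some $S$ and~$\eps$.
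\end{definition}

This is Matui's notion \cite[Definition~6.2]{Mat12}, stated in terms of the full group.
Amenability enters the proof of the main theorem only through the following result.

\begin{theorem}[Glasner and Liu \cite{GL}]
\label{thm:GL}
Let a countably infinite amenable group\/ $\Gamma$ act freely on\/ $X$.
For every finite\/ $K\subset\Gamma$ and every\/ $\eps>0$, there exist clopen sets\/
$V_1,\dotsc,V_n$ and finite sets\/ $T_1,\dotsc,T_n\subset\Gamma$ such that the sets\/
$\gamma V_i$, $\gamma\in T_i$, partition\/ $X$, and
$$
\abs{\{\,\gamma\in T_i\mid K\gamma\not\subset T_i\,\}}\le\eps\abs{T_i}
\quad\text{for all\/ $i$.}
$$
\end{theorem}

It is proved in \cite{GL} that the action is almost finite, and
the equivalent formulation above is \cite[Theorem~10.2]{Kerr}.
For $\Gamma=\mathbb Z^d$ the result is \cite[Lemma~6.3]{Mat12},
and for elementary amenable groups it is in \cite{KN}.

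Under the hypotheses of the main theorem, $G=[[\Gamma]]$ is full, minimal, and principal.
It is also almost finite.
Indeed, choose $K$ so that all elements of $S$ are locally given by elements of $K$,
take the sets $T_ix$, $x\in V_i$, as columns,
and let $\partial$ be the union of the sets $\gamma V_i$ with $K\gamma\not\subset T_i$.

From now on, $G$ is also assumed to be almost finite.
A \emph{measure\/} shall mean a $G$-invariant Borel probability measure on~$X$.

\begin{lemma}
\label{lem:density}
Let\/ $A$ be a clopen set.
\begin{enumerate}
\item
If\/ $a<\mu(A)<b$ for all measures\/ $\mu$, then\/ $a<\abs{A\cap F}/\abs F<b$
for all columns\/ $F$ of sufficiently invariant castles.
\item
If\/ $A\ne\varnothing$, then there is\/ $c>0$ such that\/ $\abs{A\cap F}\ge c\abs F$
for all columns\/ $F$ of sufficiently invariant castles.
\item
For every\/ $n$, all columns of sufficiently invariant castles have at least\/ $n$ points.
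\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, choose an offending column $F$ for each pair $(S,\eps)$.
Since $\abs{sF\setminus F}\le\eps\abs F$ for $s\in S$,
a weak-$*$ cluster point of the net of uniform distributions on these columns is a measure.
It violates the hypothesis, because $A$ is clopen.
Part (2) follows from (1), since finitely many translates of $A$ cover $X$.
For (3), apply (2) to $n$ disjoint sets.
\end{proof}

\begin{lemma}
\label{lem:coarser}
Let\/ $\kappa\in G$ have finite order.
For all\/ $S$ and\/ $\eps$, there exists an\/ $(S,\eps)$-castle for which\/ $\kappa$ is vertical.
\end{lemma}
\begin{proof}
Let $n$ be the order of $\kappa$, and let $B$ be a clopen set meeting each $\kappa$-orbit once.
Denote by $b(x)$ the point of $B$ in the $\kappa$-orbit of $x$.
Take an $(S',\delta)$-castle with its set $\partial$, where
$S'=\langle\kappa\rangle(S\cup\{1\})$ and $\delta<1$.
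Replace each column $F$ with $F^*=b^{-1}(F)$.
The sets $F^*$ form a castle: they are the orbits of $\kappa\kappa'$, where
$\kappa'\in G_B$ permutes each $B\cap F$ cyclically.

If $x\in F\setminus\partial$ and $s\in S$, then the $\kappa$-orbits of $x$ and $sx$ lie in $F$,
and hence $x,sx\in F^*$.
In particular, $\abs{F^*}\ge(1-\delta)\abs F$.
If $x\in F^*\setminus F$, then $b(x)\in F\cap\partial$.
Therefore $\abs{F^*\cap\partial}\le(n+1)\delta\abs F$, and it suffices to take $\delta$ small.
\end{proof}

\begin{lemma}
\label{lem:extension}
Every\/ $G$-map\/ $\phi\colon A\to A'$ with\/ $A'\ne X$ is the restriction
of a product of transpositions.
\end{lemma}
\begin{proof}
Let $\phi$ be locally given by the elements of a finite set $S$.
By Lemma~\ref{lem:density}, for a small $\eps$ there is an $(S,\eps)$-castle with
$\abs{F\setminus A'}\ge\eps\abs F$ for all columns $F$.
There is then a vertical element $v$ which agrees with $\phi$ on $A\setminus\partial$
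and maps $A\cap\partial$ into $X\setminus A'$.
Let $\tau$ be the transposition which exchanges $v(A\cap\partial)$ and $\phi(A\cap\partial)$
by means of $\phi v^{-1}$.
Then $\tau v$ extends~$\phi$.
\end{proof}

\begin{lemma}
\label{lem:DGU}
If\/ $U$ is a non-empty clopen set, then\/ $G=DG_U$.
\end{lemma}
\begin{proof}
Every orbit meets $U$ in an infinite set.
Hence, by compactness, every transposition is a product of transpositions $\tau$ such that
some $G$-map sends $\supp\tau$ into $U\setminus\supp\tau$.
Such a $\tau$ is conjugate into $G_U$.
Thus the normal subgroup $DG_U$ contains all transpositions.
By Lemma~\ref{lem:extension}, every element of $G$ agrees outside $U$ with a product
of transpositions.
\end{proof}


\section{The conjugacy class}

In the rest of the article, $\ell$ denotes an odd integer greater than $300$.
No attempt is made to optimize the numerical constants.

\begin{definition}
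A permutation, or an element of $G$, is \emph{of type\/ $\ell$} if each of its orbits has
$1$ or $\ell$ points.
A \emph{base\/} of an element $t\in G$ of type $\ell$ is a clopen subset of $\supp t$ which meets
each nontrivial orbit once.
An element $t$ of type $\ell$ is \emph{suitable\/} if
$$
0.89<\mu(\supp t)<0.93\quad\text{for every measure $\mu$.}
$$
\end{definition}

The class $C$ in the main theorem shall be the class of an arbitrary suitable element.

\begin{lemma}
\label{lem:conjugacy}
Let\/ $t,t'\in G$ be elements of type\/ $\ell$, each of which has a fixed point.
Then\/ $t\in D$, and the conjugacy classes of\/ $t$ in\/ $G$ and in\/ $D$ coincide.
If some\/ $G$-map sends a base of\/ $t$ onto a base of\/ $t'$,
then\/ $t'$ belongs to this class.
In particular, so does\/~$t^{-1}$.
\end{lemma}
\begin{proof}
The element $t$ is an even permutation of the levels of a tower, so $t\in D$.
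Its centralizer contains $G_U$, where $U=X\setminus\supp t$, and
so the two classes coincide by Lemma~\ref{lem:DGU}.
A $G$-map between the bases extends to a $G$-map $\supp t\to\supp t'$ which intertwines
$t$ and $t'$.
By Lemma~\ref{lem:extension}, it extends further to an element of $G$,
and that element conjugates $t$ to~$t'$.
\end{proof}

\begin{proposition}
\label{prop:suitable}
For every word\/ $w\ne1$, there exist an odd\/ $\ell>300$ and a suitable element of type\/ $\ell$
which is a value of\/ $w$ in\/~$D$.
\end{proposition}
\begin{proof}
Free groups are residually finite $p$-groups for every prime $p$.
Hence $w$ has a value $z\ne1$ in some finite $307$-group $K$.
Let $\ell$ be the order of $z$.
Take a castle whose columns have at least $100\abs K$ points.
In each column $F$, choose $\lfloor0.91\abs F/\abs K\rfloor$ disjoint subsets,
each indexed by the elements of $K$.
They form a tower $U\times K$, to which every measure gives a mass between $0.9$ and $0.91$.
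Let $K$ act on this tower by left multiplication on the indices.
Since $\abs K$ is odd, this action embeds $K$ in $D$.
The image of $z$ is suitable.
\end{proof}


\section{Technical lemmas}

\subsection{Permutations}

The starting point is the classical fact that every even permutation of $n$ points is the product
of two $n$-cycles, see \cite{Ber}.
In particular, it is a commutator $[x,y]$ in the symmetric group, with $x$ an $n$-cycle.
The first two lemmas are variants, with prescribed fixed points, of the results of
Edward Bertram \cite{Ber} on products of two cycles of equal length.

\begin{lemma}
\label{lem:twocycles}
Let\/ $\rho$ be an even permutation of a finite set\/ $F$.
Let\/ $A$ and\/ $B$ be disjoint subsets of the same size such that\/
$\rho(A)$ and\/ $\rho^{-1}(B)$ do not meet\/ $A\cup B$.
Then\/ $\rho=pq$, where\/ $p$ is a cycle through all points of\/ $F\setminus B$ and fixes\/ $B$,
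and\/ $q$ is a cycle through all points of\/ $F\setminus A$ and fixes\/~$A$.
\end{lemma}
\begin{proof}
Let $\tau_A$ be the product of the disjoint transpositions $(a,\rho a)$, $a\in A$,
and let $\tau_B$ be the product of the disjoint transpositions $(b,\rho^{-1}b)$, $b\in B$.
Then $\tau_A\rho\tau_B$ is even and fixes $A\cup B$ pointwise.
Write it as $p_0q_0$, where $p_0$ and $q_0$ are cycles through all points
of $F\setminus(A\cup B)$.
Take $p=\tau_Ap_0$ and $q=q_0\tau_B$.
Each transposition inserts one new point into the cycle.
\end{proof}

\begin{lemma}
\label{lem:block}
Let\/ $\rho$ be an even permutation of a set\/ $F$ of\/ $\ell+e$ points, where\/ $3\le e\le\ell/6$.
Let\/ $a,b\in F$ be such that\/ $b\notin\{a,\rho a\}$.
Then\/ $\rho=pq$, where\/ $p$ and\/ $q$ are\/ $\ell$-cycles, $pb=b$, and\/ $qa=a$.
\end{lemma}
\begin{proof}
It suffices to find a set $\Phi$ of fixed points of $\rho$, and sets $A,B\subset F\setminus\Phi$
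as in Lemma~\ref{lem:twocycles}, such that
$$
\abs A=\abs B=e-\abs\Phi,\qquad a\in A\cup\Phi,\qquad b\in B\cup\Phi,
$$
and then to apply that lemma to $F\setminus\Phi$.
If $\rho=1$, take $A=B=\varnothing$.

Otherwise $\rho$ moves at least $3$ points.
Hence there are moved points $a_1$ and $b_1$ with $b_1\notin\{a_1,\rho a_1\}$,
such that $a_1=a$ if $a$ is moved, and $b_1=b$ if $b$ is moved.
If $\rho$ has at least $e-1$ fixed points, take $A=\{a_1\}$ and $B=\{b_1\}$, and
let $\Phi$ consist of $e-1$ fixed points, including those of $a,b$ which are fixed.

If $\rho$ has fewer fixed points, let $\Phi$ consist of all of them.
In this case $\rho$ moves more than $6e$ points.
Starting with $a_1,b_1$, choose moved points one at a time, each different from
$y$ and $\rho^{\pm1}y$ for all previously chosen $y$, until there are $2(e-\abs\Phi)$ of them.
Divide them equally between $A\ni a_1$ and $B\ni b_1$.
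\end{proof}

\begin{lemma}
\label{lem:permutations}
Let\/ $\rho$ be an even permutation of\/ $n\ge1$ points, and let\/ $m$ be an integer with\/
$0.87n\le\ell m\le0.95n$.
Let\/ $B$ be a set of points which lie in distinct orbits of\/ $\rho$,
each of size at least\/ $3\ell$.
Then\/ $\rho=pq$, where:
\begin{enumerate}
\item
$p=p_1\dotsm p_m$ and\/ $q=q_1\dotsm q_m$ are products of disjoint\/ $\ell$-cycles,
\item
$\abs{\supp p_i\cup\supp q_i}\le7\ell/6$ for every\/ $i$,
\item
$p$ fixes\/ $B$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the points from $1$ to $n$ so that the orbits of $\rho$ are intervals and the fixed points
come last.
Let $E$ be the set of all $j$ such that $j$ and $j+1$ lie in the same orbit.
Then $\abs E$ is even.
The product of the transpositions $(j,j+1)$, $j\in E$, taken in any order, has the same orbits
as $\rho$, and so is conjugate to $\rho$.
It suffices to obtain (1) and (2) for one such product.

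Call $j$ \emph{admissible\/} if $E$ has an even number of elements less than $j$.
Both $1$ and $n$ are admissible.
So is at least one of any three consecutive points $j$, $j+1$, $j+2$.
Indeed, otherwise $j,j+1\notin E$, so $j+1$ is a fixed point of $\rho$; then all elements of $E$
are less than $j$, and $j$ is admissible.
Hence there are admissible points $1=n_0<n_1<\dots<n_m=n$ such that $n_i$ is within $3/2$
of $1+i(n-1)/m$.
Let $F_i=\{n_{i-1},\dotsc,n_i\}$.
Since $1.05\ell\le n/m\le1.15\ell$ and $\ell>300$,
$$
\ell+3\le\frac nm-3\le\abs{F_i}\le\frac nm+4\le\frac{7\ell}6.
$$

Let $\rho_i$ be the product of the transpositions $(j,j+1)$ with $j\in E$ and $n_{i-1}\le j<n_i$,
written with $j$ decreasing from left to right.
It is an even permutation of $F_i$ which sends $n_i$ to $n_i$ or $n_i-1$.
By Lemma~\ref{lem:block}, $\rho_i=p_iq_i$, where $p_i$ and $q_i$ are $\ell$-cycles in $F_i$,
$p_i$ fixes $n_{i-1}$, and $q_i$ fixes $n_i$.
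The cycles $p_i$ are pairwise disjoint, so are the cycles $q_i$,
and $q_i$ is disjoint from $p_j$ for $i<j$.
Therefore
$$
\rho_1\dotsm\rho_m=(p_1\dotsm p_m)(q_1\dotsm q_m).
$$

Every orbit of size at least $3\ell$ contains some $F_i$.
The cycle $p_i$ fixes at least $3$ points of $F_i$; one of them is not an endpoint of $F_i$,
and hence is fixed by $p$.
Thus $\rho$ has a factorization which satisfies (1) and (2) and in which $p$ has a fixed point
in every orbit of $\rho$ of size at least $3\ell$.
Conjugating it by a product of powers of the cycles of $\rho$ gives~(3).
\end{proof}

\subsection{Patterns}

Let $c(\pi)$ denote the number of orbits of a permutation $\pi$, fixed points included.

\begin{definition}
A \emph{pattern\/} on a finite set $\Omega$ is a pair $(\alpha,\beta)$ of permutations of type $\ell$
which have the same number of $\ell$-cycles and generate a transitive group.
Its \emph{product\/} is $\sigma=\alpha\beta$, and its \emph{genus\/} $\gamma$ is defined by
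$$
2\gamma-2=\abs\Omega-c(\alpha)-c(\beta)-c(\sigma).
$$
\end{definition}

Since $\ell$ is odd, $\sigma$ is even.

Let $\Sigma$ be a pair of pants, with $\pi_1\Sigma$ freely generated by $a$ and $b$, and with
boundary components represented by $a$, $b$, and $ab$.
The action $a\mapsto\alpha$, $b\mapsto\beta$ defines a connected covering $\Sigma'\to\Sigma$.
The boundary components of $\Sigma'$ correspond to the orbits of $\alpha$, $\beta$, and $\sigma$,
and their degrees are the sizes of these orbits.
As $\chi(\Sigma')=-\abs\Omega$, the genus of $\Sigma'$ is $\gamma$.
Thus
\begin{equation}
\label{eq:surface}
\pi_1\Sigma'=\langle\,x_1,y_1,\dotsc,x_\gamma,y_\gamma,z_1,\dotsc,z_s\mid
[x_1,y_1]\dotsm[x_\gamma,y_\gamma]=z_1\dotsm z_s\,\rangle,
\end{equation}
where $z_1,\dotsc,z_s$ represent the boundary components.

\begin{lemma}
\label{lem:patterns}
There exist patterns of arbitrarily large genus of each of the following kinds:
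\begin{enumerate}
\item
$\sigma$ has a single orbit, and\/ $\beta$ has a fixed point;
\item
for a given even\/ $d\ge2$, one orbit of\/ $\sigma$ has size\/ $d/2$,
and all the others have size\/~$d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:permutations} to an even permutation $\rho$ without fixed points,
with $n$ large and $m=\lfloor0.9n/\ell\rfloor$.
Let $\Omega$ be an orbit of $\langle p,q\rangle$.
The cycles $p_i$ and $q_i$ intersect, so $\Omega$ is the union of the supports of some number
$j\ge1$ of the pairs $p_i,q_i$, and $\abs\Omega\le7\ell j/6$.
The restrictions of $p$ and $q$ to $\Omega$ form a pattern with
$c(\alpha)=c(\beta)=\abs\Omega-(\ell-1)j$ and $c(\sigma)\le\abs\Omega/2$. Hence
\begin{equation}
\label{eq:genus}
2\gamma-2\ge2(\ell-1)j-\frac32\abs\Omega\ge\Bigl(\frac\ell4-2\Bigr)j.
\end{equation}
If $\rho$ is an $n$-cycle with $n$ odd, then $j=m$ and $\ell m<n$. This proves~(1).

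For (2), a pattern of positive genus shall be found first.
If $d\ge4$, let $\rho$ have one cycle of length $d/2$ and many cycles of length $d$,
their number being such that $\rho$ is even.
Take the orbit $\Omega$ which contains the short cycle, and use \eqref{eq:genus}.
If $d=2$, let $n\in\{\ell,\ell+2\}$ be congruent to $1$ modulo $4$, and let $\rho$ be an involution
of $n$ points with exactly one fixed point.
Apply Lemma~\ref{lem:twocycles}, with $A=B=\varnothing$ if $n=\ell$,
and with $A$ and $B$ single points of two different $2$-cycles if $n=\ell+2$.
The two $\ell$-cycles obtained intersect and cover all $n$ points.
They form a pattern with $2\gamma-2\ge n-4-(n+1)/2>0$.

Let $\Sigma'$ be the surface of this pattern, and let $z_1$ in \eqref{eq:surface} correspond to the
orbit of $\sigma$ of size $d/2$.
Take $N\equiv1\pmod4$ and an involution $\pi$ of $N$ points with exactly one fixed point.
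Write $\pi=[x,y]$, where $x$ is an $N$-cycle.
Send $x_1,y_1,z_1$ to $x,y,\pi$, and all the other generators to $1$.
This defines a connected $N$-fold covering $\Sigma''\to\Sigma'$.
The composite covering $\Sigma''\to\Sigma$ corresponds to a pattern of the kind (2),
whose genus $\gamma''$ satisfies
$$
2\gamma''-2=N(2\gamma-2)+\frac{N-1}2.
$$
It is left to take $N$ large.
\end{proof}

\begin{lemma}[Absorbing Lemma]
\label{lem:absorbing}
Let\/ $(\alpha,\beta)$ be a pattern on\/ $\Omega$ with product\/ $\sigma$ and genus\/ $\gamma$,
and let\/ $\omega\in\Omega$.
Let\/ $h$ be a product of at most\/ $\gamma$ commutators in a group\/ $H$,
and let\/ $h_\omega\in H^\Omega$ have the coordinate\/ $h$ at\/ $\omega$ and\/ $1$ elsewhere.
Then there exist\/ $u,v\in H^\Omega$ such that
$$
h_\omega\sigma=(u\alpha u^{-1})(v\beta v^{-1})
\quad\text{in\/ $H^\Omega\rtimes\Sym(\Omega)$.}
$$
If\/ $\beta\omega=\omega$, then the coordinate of\/ $v$ at\/ $\omega$ can be taken to be\/~$1$.
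\end{lemma}
\begin{proof}
If an element $f$ of the wreath product projects to $\pi\in\Sym(\Omega)$, and $\xi$ lies in an orbit
of $\pi$ of size $n$, then the coordinate of $f^n$ at $\xi$ is called a \emph{cycle product\/} of $f$.
It is standard that two elements with the same projection are conjugate under $H^\Omega$
if their cycle products on each orbit are conjugate in~$H$.

Identify $\pi_1\Sigma'$ with the stabilizer of $\omega$ in $\pi_1\Sigma$.
Orient the boundary components of $\Sigma'$ as lifts of $a$, $b$, and $ab$.
Both $h$ and $h^{-1}$ are products of $\gamma$ commutators.
Hence, by \eqref{eq:surface}, there is a homomorphism $\phi\colon\pi_1\Sigma'\to H$ which sends the
component corresponding to the $\sigma$-orbit of $\omega$ to the conjugacy class of $h$,
and all the other components to~$1$.

Choose elements $t_\xi\in\pi_1\Sigma$ with $t_\xi\omega=\xi$.
Let $\Phi\colon\pi_1\Sigma\to H^\Omega\rtimes\Sym(\Omega)$ be the induced homomorphism:
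$\Phi(f)$ projects to the permutation defined by $f$, and its coordinate at $\xi$ is
$\phi(t_\xi^{-1}f\,t_{f^{-1}\xi})$.
The cycle products of $\Phi(f)$ are the elements $\phi(t_\xi^{-1}f^nt_\xi)$.
For $f=a,b,ab$, they are the values of $\phi$ on the boundary components.
Therefore $\Phi(a)$, $\Phi(b)$, and $\Phi(ab)$ are conjugate under $H^\Omega$ to
$\alpha$, $\beta$, and $h_\omega\sigma$, respectively.
Conjugating the equality $\Phi(ab)=\Phi(a)\Phi(b)$ gives the first statement.
If $\beta\omega=\omega$, then $v\beta v^{-1}$ does not depend on the coordinate of $v$ at~$\omega$.
\end{proof}

\subsection{Commutators with small support}

The point of the next lemma is that the number of commutators depends neither
on the castle nor on the set~$J$.

\begin{lemma}[Localizing Lemma]
\label{lem:localizing}
Let\/ $g=[x_1,y_1]\dotsm[x_r,y_r]$ in\/ $G$, and let\/ $S$ contain\/ $g$ and all\/ $x_i,y_i$.
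Consider an\/ $(S,\eps)$-castle whose columns have at least\/ $1/\eps$ points.
Let\/ $P$ be an even vertical element, and let\/ $J$ be a clopen set such that\/ $gP^{-1}\in G_J$ and
$$
\abs{J\cap F}\ge(4r+4)\eps\abs F\quad\text{for every column\/ $F$.}
$$
Then\/ $h=gP^{-1}$ is a product of\/ $2r+2$ commutators of elements of\/~$G_J$.
\end{lemma}
\begin{proof}
Note first that an even vertical element supported in a clopen set $U$ is a commutator in $G_U$,
since it is one in each of the groups $\Sym(U\cap F)$.

For each $s\in S$, choose a vertical element $\hat s$ which agrees with $s$ outside $\partial$.
Then $s=\hat se_s$ with $e_s\in G_\partial$.
Substitute these expressions into the formula for $g$ and move the vertical factors to the right.
This gives
$$
g=h_0P_0,\qquad P_0=[\hat x_1,\hat y_1]\dotsm[\hat x_r,\hat y_r],
$$
where $h_0$ is a product of $4r$ factors of the form $fe_s^{\pm1}f^{-1}$ with $f$ vertical.
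Each of the $2r$ letters $x_i,y_i$ contributes one factor with each sign.
The element $P_0$ is vertical and even.

The hypothesis on $J$ implies that $(4r+4)\eps\le1$.
Hence there is a vertical element $\theta$ such that $\theta(\partial)$ is disjoint from
all the $4r$ sets $f(\partial)$.
Let $J_0$ be the union of these sets and $\theta(\partial)$, so that
$\abs{J_0\cap F}\le(4r+1)\eps\abs F$.
The transposition which exchanges $f(\partial)$ and $\theta(\partial)$ by means of $\theta f^{-1}$
lies in $G_{J_0}$, and it conjugates $fe_sf^{-1}$ to $\theta e_s\theta^{-1}$.
Thus the factors of $h_0$ fall into $2r$ pairs, in each of which one factor is conjugate in
$G_{J_0}$ to the inverse of the other.
The factors can be reordered at the cost of conjugating them in $G_{J_0}$.
Therefore $h_0$ is a product of $2r$ commutators in~$G_{J_0}$.

The restriction of $h$ to $J\setminus P(\partial)$ is vertical and takes values in $J$.
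Extend it to a vertical element of $G_J$.
On each column where this element is odd, multiply it by a transposition of two points of $J$.
Let $P_1\in G_J$ be the even vertical element so obtained.
Then $h_1=hP_1^{-1}$ is supported in a clopen set $J_1\subset J$ with
$$
\abs{J_1\cap F}\le\eps\abs F+2\le3\eps\abs F.
$$
The element $h_0^{-1}h_1=P_0(P_1P)^{-1}$ is vertical, even, and supported in $J_0\cup J_1$.
Hence $h_1$ is a product of $2r+1$ commutators in $G_{J_0\cup J_1}$.

Since $\abs{(J_0\cup J_1)\cap F}\le\abs{J\cap F}$ for every $F$, some vertical element fixes
$J_1$ pointwise and maps $J_0\cup J_1$ into $J$.
It commutes with $h_1$, and conjugating by it shows that $h_1$ is a product of $2r+1$ commutators
in $G_J$.
Finally, $h=h_1P_1$, and $P_1$ is a commutator in~$G_J$.
\end{proof}


\section{Proof of the main theorem}

In this section, $G$ is still any full, minimal, principal, almost finite group,
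and $\ell>300$ is odd.

\begin{lemma}
\label{lem:decomposition}
Let\/ $g\in D$, let\/ $S\subset G$ be finite, and let\/ $\eps>0$.
Then there exist an\/ $(S,\eps)$-castle,
a pattern\/ $(\alpha,\beta)$ on a set\/ $\Omega$ with product\/ $\sigma$ and genus\/ $\gamma$,
a point\/ $\omega\in\Omega$, a possibly empty tower\/ $Y=J\times\Omega$ with\/ $J=J\times\{\omega\}$,
and a factorization
$$
g=h\sigma\rho,
$$
in which\/ $\sigma$ acts by permuting the levels of\/ $Y$, such that:
\begin{enumerate}
\item
each set\/ $\{x\}\times\Omega$ lies in a column, and\/ $\abs{Y\cap F}\le\abs F/100$
for every column\/ $F$;
\item
$h$ is a product of at most\/ $\gamma$ commutators in\/ $G_J$;
\item
$\rho$ is an even vertical element, and either
\begin{enumerate}
\item
$\rho$ fixes\/ $Y$ pointwise, or
\item
$\rho$ fixes\/ $Y\setminus J$ pointwise, the points of\/ $J$ lie in distinct orbits of\/ $\rho$
of size at least\/ $3\ell$, and\/ $\beta\omega=\omega$.
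\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g=[x_1,y_1]\dotsm[x_r,y_r]$.
It is harmless to enlarge $S$ and to decrease $\eps$.
Assume that $S$ contains $g$ and all $x_i,y_i$.
Once $\eps$ is fixed, the castles below shall be taken so invariant that their columns have
at least $1/\eps$ points (Lemma~\ref{lem:density}).

\emph{Case\/ $1$: $g$ has odd order.}
By Lemma~\ref{lem:coarser}, there is an $(S,\eps)$-castle for which $g$ is vertical, and hence even.
Take any pattern, $J=\varnothing$, $h=1$, and $\rho=g$.

\emph{Case\/ $2$: $g$ has even order.}
Then $g$ has an orbit of some even size $d$, and the union of its orbits of size $d$ is clopen.
By Lemma~\ref{lem:density}, these orbits fill at least a proportion $c>0$ of every column of a
sufficiently invariant castle.
Take a pattern of genus at least $2r+2$ as in Lemma~\ref{lem:patterns}(2).
Let $M=\abs\Omega$, and let $\omega$ be a point of the orbit of size $d/2$.
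Decrease $\eps$ so that
$$
(4r+8)M\eps\le\min\{c,1/100\}.
$$
By Lemma~\ref{lem:coarser}, take a sufficiently invariant $(S,\eps)$-castle for which $g$ is vertical.

In each column $F$, choose $j_F$ orbits of $g$ of size $d$, where
$$
(2r+2)\eps\abs F\le j_F\le(2r+4)\eps\abs F
$$
and $j_F$ has the parity of the permutation $g|_F$.
In each chosen orbit, mark a pair of points $x$ and $g^{d/2}x$.
Let $J$ be the set of marked points, let $h\in G_J$ exchange the two points of each pair,
and let $P=h^{-1}g$.
Then $P$ is vertical and even, and (2) holds by Lemma~\ref{lem:localizing}.

Each chosen orbit splits into two $P$-orbits of size $d/2$, with one marked point in each.
To each of these, add as many unchosen orbits of size $d$ from the same column as $\sigma$ has,
using no orbit twice.
This is possible because the total number of points needed in $F$ is $2j_FM\le c\abs F$.
The result is a $P$-invariant tower $Y=J\times\Omega$ on which $P$ acts as $\sigma$.
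Conditions (1) and (3a) hold with $\rho=\sigma^{-1}P$.

\emph{Case\/ $3$: $g$ has infinite order.}
Take a pattern of genus at least $2r+2$ as in Lemma~\ref{lem:patterns}(1).
Let $\omega$ be a fixed point of $\beta$, and let $M=\abs\Omega$ and $L=200M$; note that $M\ge\ell$.
The set $X'$ of all points whose $g$-orbits have at least $L$ points is clopen and non-empty.
There is a clopen set $J'\subset X'$ such that
$$
J'\cap g^iJ'=\varnothing\quad\text{for $0<i<L$},\qquad
\bigcup_{\abs i<L}g^iJ'=X'.
$$
Indeed, cover $X'$ with finitely many clopen subsets having the first property.
Going through them in turn, add to $J'$ all their points which are not of the form $g^ix$ with
$\abs i<L$ and $x$ added at an earlier step.

The set $J'$ cuts the $g$-orbits in $X'$ into segments $x,gx,\dotsc,g^{n-1}x$,
where $x$ and $g^nx$ are successive visits to $J'$ and $L\le n<2L$.
Let $P'$ permute each segment cyclically in this order, and agree with $g$ outside $X'$.
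It is an element of $G$ of finite order.
By Lemmas \ref{lem:density} and~\ref{lem:coarser}, after decreasing $\eps$, there is an
$(S,\eps)$-castle for which $P'$ is vertical and $\abs{J'\cap F}\ge(4r+4)\eps\abs F$ for all $F$.

In each column on which $P'$ is odd, cut one segment into two segments of length at least $100M$.
Let $J\supset J'$ be the set of initial points of the resulting segments, and let $P$ be defined
from these segments in the same way as $P'$ was.
Then $P$ is vertical and even, and $h=gP^{-1}$ is supported in $J$.
Condition (2) holds by Lemma~\ref{lem:localizing}.

Define the tower $Y$ by identifying $(x,\sigma^{-i}\omega)$ with $P^{-i}x$,
for $x\in J$ and $0\le i<M$.
Condition (1) holds because all segments have length at least $100M$.
The element $\rho=\sigma^{-1}P$ is vertical and even, and it fixes $Y\setminus J$.
The $\rho$-orbit of a point of $J$ is its segment without the last $M-1$ points.
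This gives (3b).
\end{proof}

\begin{proposition}
\label{prop:thompson}
If\/ $C$ is the conjugacy class in\/ $D$ of a suitable element\/ $t$, then\/ $D=CC$.
\end{proposition}
\begin{proof}
Let $g\in D$, and let $U$ be a base of $t$.
By Lemma~\ref{lem:density},
\begin{equation}
\label{eq:density}
0.89\abs F<\ell\abs{U\cap F}<0.93\abs F
\end{equation}
for all columns $F$ of sufficiently invariant castles.
Apply Lemma~\ref{lem:decomposition} to $g$ so as to obtain such a castle.

By Lemma~\ref{lem:absorbing} (Absorbing Lemma) with $H=G_J$,
$$
h\sigma=(u\alpha u^{-1})(v\beta v^{-1}),\qquad u,v\in G_Y,
$$
where $\alpha$ and $\beta$ act by permuting the levels of $Y$.
Let $Y'=Y$ in case (3a), and $Y'=Y\setminus J$ in case (3b).
In both cases, $\beta$ is supported in $Y'$, the element $v$ can be taken supported in $Y'$,
and $\rho$ fixes $Y'$ pointwise.

Let $m_0$ be the number of $\ell$-cycles of the permutation $\alpha$ of $\Omega$.
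For a column $F$, put
$$
n_F=\abs{F\setminus Y'},\qquad m_F=\abs{U\cap F}-m_0\abs{J\cap F}.
$$
Since $\ell m_0\abs{J\cap F}\le\abs{Y\cap F}\le\abs F/100$, it follows from \eqref{eq:density} that
$$
0.87n_F\le0.88\abs F\le\ell m_F\le0.93\abs F\le0.95n_F.
$$
Apply Lemma~\ref{lem:permutations} to $\rho$ on each set $F\setminus Y'$,
with $m=m_F$ and $B=F\cap(Y\setminus Y')$.
This gives $\rho=pq$, where $p$ and $q$ are vertical elements of type $\ell$ with $m_F$ nontrivial
orbits in each column $F$, $p$ fixes $Y$ pointwise, and $q$ fixes $Y'$ pointwise.
Hence $p$ commutes with $u$, $v$, and $\beta$, and $q$ commutes with $v$.
Therefore
$$
g=(u\alpha u^{-1})(v\beta v^{-1})\,pq=u(\alpha p)u^{-1}\cdot v(\beta q)v^{-1}.
$$

The elements $\alpha$ and $p$ have disjoint supports, and so do $\beta$ and $q$.
Thus $\alpha p$ and $\beta q$ are vertical elements of type $\ell$, each with exactly
$\abs{U\cap F}$ nontrivial orbits in every column $F$.
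Both have fixed points by \eqref{eq:density}, and a base of each is the image of $U$ under a
vertical $G$-map.
By Lemma~\ref{lem:conjugacy}, both lie in $C$, together with all their conjugates in~$G$.
\end{proof}

\begin{proposition}
\label{prop:consequences}
Every element of\/ $D$ is a commutator in\/ $D$, and is the product of two values in\/ $D$ of any
given word\/ $w\ne1$.
Every conjugation-invariant norm on\/ $D$ is bounded.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:suitable}, some suitable element $t$ is a value of $w$ in $D$.
Its class $C$ consists of values of $w$, and by Proposition~\ref{prop:thompson} every $g\in D$
equals $t_1t_2$ with $t_1,t_2\in C$.
Since $C=C^{-1}$ by Lemma~\ref{lem:conjugacy}, there is $s\in D$ with $t_2=st_1^{-1}s^{-1}$,
and then $g=[t_1,s]$.
If $\nu$ is a conjugation-invariant norm on $D$, then $\nu(g)\le2\nu(t)$.
\end{proof}

Theorem~\ref{thm:GL} and Propositions \ref{prop:suitable}, \ref{prop:thompson},
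and~\ref{prop:consequences} together prove the main theorem.

\begin{remark}
\label{rem:rect}
Let $\mathrm{Rec}_d$ be the group of \emph{rectangle exchanges\/} of Yves Cornulier and
Octave Lacourte \cite{CL}.
It consists of the bijections of $[0,1)^d$ which are translations on the members of a finite
partition into half-open boxes.
Let $\Lambda$ be a countable subgroup of $\mathbb R/\mathbb Z$ containing $\mathbb Q/\mathbb Z$.
Then $\Lambda^d$ acts freely and minimally on the Stone space of the algebra generated by the boxes
with corners in $\Lambda^d$, and $\mathrm{Rec}_d$ is the directed union of the groups $[[\Lambda^d]]$.
Cut $[0,0.9)\times[0,1)^{d-1}$ into $\ell$ equal slabs, and let $t$ permute them cyclically.
This element is suitable in every $[[\Lambda^d]]$.
Hence the derived subgroup of $\mathrm{Rec}_d$ is the square of the class of $t$,
and it satisfies all four conclusions of the main theorem.
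\end{remark}

\begin{remark}
\label{rem:free}
Let $\Gamma$ be the free group of rank $2$, acting on its profinite completion $X$.
This action is free and minimal, and it preserves the Haar measure $\mu$.
For $g\in[[\Gamma]]$, define $c(g,x)\in\Gamma$ by $gx=c(g,x)x$.
Let $\phi$ be a quasi-morphism on $\Gamma$ which is unbounded on $[\Gamma,\Gamma]$, see \cite{Bro}.
The usual induction formula
$$
g\mapsto\int_X\phi(c(g,x))\,d\mu(x)
$$
extends $\phi$ to a quasi-morphism on $[[\Gamma]]$.
A quasi-morphism is bounded on products of a bounded number of commutators.
Hence the commutator width of $[[\Gamma]]$ is infinite, and conclusion (2) of the main theorem
fails for this action.
\end{remark}


\end{document}
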